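\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\setlist[itemize]{leftmargin=20pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{convention}{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\BP}{\mathrm{BP}}
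\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BPn}{\BP\langle n\rangle}
\newcommand{\BPm}{\BP\langle m\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\textbpn}{\texorpdfstring{$\BPn$}{BP<n>}}
\newcommand{\textp}{\texorpdfstring{$p$}{p}}

\title{Uniqueness of truncated Brown-Peterson spectra at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p$ and every height $n$, we show that a $p$-local spectrum of finite type with the mod $p$ cohomology of $\BPn$ is equivalent to $\BPn$. This settles a conjecture of D.~J.~Lee, whose theorem left open the case $p=2$, $n\geq4$. The proof gives the optimal vanishing line, at all primes, for odd classes in the Adams spectral sequence for maps from $\BPn$ to $\BPm$, where $n\geq m$. We also show that this spectral sequence has nonzero differentials when $m\geq 3$. As an application, we prove that the Real spectrum $\BPn_\R$ is the only strongly even $C_2$-spectrum with underlying spectrum $\BPn$.
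\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Fix a prime $p$. A choice of polynomial generators of
\[
\pi_\ast\BP=\Z_{(p)}[v_1,v_2,\dots],\qquad |v_i|=2p^i-2,
\]
gives a truncated Brown-Peterson spectrum $\BPn=\BP/(v_{n+1},v_{n+2},\dots)$. The spectra obtained from the various choices are called \emph{forms} of $\BPn$, and they all have the same cohomology as a module over the mod $p$ Steenrod algebra $\cA$. Our main theorem says that this module determines the spectrum, with no restriction on the prime or the height.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $n\geq0$. If $X$ is a $p$-local spectrum of finite type, then every isomorphism of $\cA$-modules $H^\ast(\BPn)\cong H^\ast(X)$ is induced by an equivalence $X\simeq\BPn$.
\end{theorem}

The obstructions lie in the Adams spectral sequence
\begin{equation}\label{eq:ASS}
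E_2^{s,t}=\Ext_{\cA}^{s,t}(H^\ast(\BPm),H^\ast(\BPn))\Rightarrow[\Sigma^{t-s}\BPn,\BPm_p^\wedge].
\end{equation}
For $n\geq m\geq0$, put
\[
\epsilon(m,n)=2+\frac{2\,(p^{n+2}-p^{n+1}-p^{m+1})}{m(p-1)+1}.
\]
This number is at least $2$, with equality exactly when $p=2$ and $m=n$.

\begin{theorem}\label{thm:line}
Let $p$ be any prime and let $n\geq m\geq 0$. In \eqref{eq:ASS}, we have $E_2^{s,t}=0$ whenever $t-s$ is odd and
\[
\epsilon(m,n)\,s+(t-s)>1-2p^{n+1}.
\]
If $m\geq1$, then the statement is false for every constant larger than $\epsilon(m,n)$.
\end{theorem}

\begin{remark}
We describe what was known. Adams and Priddy \cite{AP} proved Theorem \ref{thm:main} for $n=1$. Angeltveit and Lind \cite{AL} stated its $p$-complete version for all $p$ and $n$. Lee \cite[Remarks 1.4 and 3.15]{Lee} found a gap in their argument and repaired it for odd $p$, and for $p=2$ with $n\leq3$; he reports that Angeltveit suggested a similar repair. In the same cases, Lee proved the $p$-local statement.

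Lee obtained the vanishing in Theorem \ref{thm:line} with an unspecified positive constant in place of $\epsilon(m,n)$, provided that $p$ is odd, or $m<n$, or $n\leq2$. He conjectured that the restrictions at $p=2$ can be removed \cite[Conjecture 1.5]{Lee}. He also asked for the best constant, recording the value $2(p-1)^2$ for $m=n=1$ \cite[Question 1.14]{Lee}. Theorems \ref{thm:main} and \ref{thm:line}, together with Corollary \ref{cor:maps}, prove the conjecture and answer the question. The passage from $p$-complete to $p$-local spectra is Lee's, and we quote it in Theorem \ref{thm:Lee}.
\end{remark}

The next result gives a negative answer to \cite[Question 1.15]{Lee}.

\begin{theorem}\label{thm:diff}
For every prime $p$ and all $n\geq m\geq3$, the spectral sequence \eqref{eq:ASS} does not degenerate at $E_2$.
\end{theorem}

We deduce Theorem \ref{thm:main} from a statement about direct sums. It strengthens \cite[Theorem 1.7]{Lee} at odd primes as well, since the range obtained there is $i_k<p^{n+1}-1$.

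\begin{theorem}\label{thm:sums}
Let $p$ be any prime, and let
\[
Y=\Sigma^{2i_1}\BPn\oplus\cdots\oplus\Sigma^{2i_k}\BPn,\qquad 0\leq i_1\leq\cdots\leq i_k<p^{n+1}-1+\epsilon(n,n).
\]
If $X$ is a $p$-local spectrum of finite type, then every isomorphism of $\cA$-modules $H^\ast(Y)\cong H^\ast(X)$ is induced by an equivalence $X\simeq Y$. For $p=2$ the range is $i_k\leq2^{n+1}$, and it is optimal for every $n\geq1$.
\end{theorem}

\subsection{Applications}
The first application is the special case of Theorem \ref{thm:main} in which $X$ is another form. It is new for $p=2$ and $n\geq4$.

\begin{corollary}
At every prime, any two forms of $\BPn$ are equivalent as $p$-local spectra.
\end{corollary}

For example, the $\mathbb E_3$-ring structure that Hahn and Wilson \cite{HW} construct on one form can be transported to the underlying spectrum of any other. Next, the results of \cite{Lee} comparing $p$-local and $p$-complete maps now hold without exceptions.

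\begin{corollary}\label{cor:maps}
Let $p$ be any prime and let $n\geq m\geq0$.
\begin{enumerate}
\item If $X$ is $p$-local of finite type, then every equivalence $X_p^\wedge\simeq\BPn_p^\wedge$ agrees modulo $p$ with an equivalence $X\simeq\BPn$.
\item The map $[\BPn,\Sigma^k\BPm]\to[\BPn,\Sigma^k\BPm_p^\wedge]$ is injective for all $k$. Both groups vanish for odd $k<2p^{n+1}-1$.
\end{enumerate}
\end{corollary}

The last application is specific to the prime $2$. Let $\BPn_\R$ be the Real truncated Brown-Peterson spectrum of Hu and Kriz \cite{HK}. Lee asked whether it satisfies a uniqueness theorem \cite[Question 1.18]{Lee}. It does, among the strongly even $C_2$-spectra of Hill and Meier \cite{HM}, and no hypothesis on equivariant cohomology is needed.

\begin{theorem}\label{thm:real}
Let $p=2$, and let $Y$ be a strongly even $C_2$-spectrum whose underlying spectrum $Y^e$ is $2$-local of finite type. If $H^\ast(Y^e)\cong H^\ast(\BPn)$ as $\cA$-modules, then $Y\simeq\BPn_\R$ as genuine $C_2$-spectra. In particular, $\BPn_\R$ does not depend on the choice of generators.
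\end{theorem}

\subsection{Proof outline}
The $E_2$-page of \eqref{eq:ASS} is the cohomology of the dual of a Koszul complex on the elements
\[
f_j=v_0\xi_j+v_1\xi_{j-1}^p+\cdots+v_m\xi_{j-m}^{p^m},\qquad j>n.
\]
Lee bounds the exponent of each $v_i$ in the leading term of an odd class separately. At $p=2$, the sum of these bounds is too large. We instead bound a single grading, the \emph{length}, in which $v_i$ counts $p^i$ (Proposition \ref{prop:length}).

The tool is a splitting principle. We regard $v_0,\dots,v_m$ as the coefficients of the additive polynomial $\sum v_ix^{p^i}$ and pass to a ring over which this polynomial is a composite of additive polynomials of degrees $p$ and $p^{m-1}$. This base change is injective on cohomology. After it, the complex has a filtration whose associated graded is the tensor product of the complexes of heights $1$ and $m-1$, so we can induct on $m$.

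For Theorem \ref{thm:real}, we write the spectrum of maps from $\BPn_\R$ to $Y$ as a totalization of strongly even spectra and apply the slice tower termwise. The obstructions vanish because our estimate applies to all classes of positive Koszul degree, including those in even stems.

\subsection{Further questions}
The range in Theorem \ref{thm:sums} only uses the vanishing line at $s=2$. At odd primes, the class that we exhibit on the line has larger filtration.
\begin{question}
What is the optimal range in Theorem \ref{thm:sums} when $p$ is odd?
\end{question}
\begin{question}
Does the spectral sequence \eqref{eq:ASS} degenerate at some finite page?
\end{question}

\subsection{Notations and conventions}
\begin{itemize}
\item Cohomology of spectra has coefficients in $\F_p$. We write $F(X,Y)$ for the function spectrum, and we call $t-s$ the \emph{stem}.
\item For a $p$-local spectrum, \emph{finite type} means bounded below with homotopy groups finitely generated over $\Z_{(p)}$.
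\item Sequences of exponents have finitely many nonzero entries, and $|I|$ is the sum of the entries of $I$.
\item Numbered references to \cite{Lee} follow the arXiv version.
\end{itemize}

\section{Cohomology of \textbpn}
\subsection{Koszul complexes}
This section contains standard material, arranged so that all the gradings we need are visible.

\begin{construction}
Let $n\geq m\geq0$ and $R_m=\F_p[v_0,\dots,v_m]$. Consider the Koszul complex
\[
K_{m,n}=R_m[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots),\qquad \partial\tau_j=f_j=\sum_{i=0}^mv_i\xi_{j-i}^{p^i}.
\]
Give $\xi_j$ and $\tau_j$ \emph{weight} $p^j$, and give $R_m$ weight $0$. This is half of the weight used in \cite{Lee}. The part of $K_{m,n}$ of a given weight is a bounded complex of finitely generated free $R_m$-modules. Let $C_{m,n}$ be the direct sum of the $R_m$-linear duals of these parts, with $d\varphi=\varphi\circ\partial$. We abbreviate $K_m=K_{m,m}$ and $C_m=C_{m,m}$.

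Write $P^IQ^E$ for the basis element of $C_{m,n}$ dual to $\xi^I\tau^E$. Then $d=\sum_{i=0}^m v_iQ_i$, where $Q_i$ is dual to the Koszul differential $\tau_j\mapsto\xi_{j-i}^{p^i}$.
\end{construction}

\begin{definition}
The \emph{weight} $w$ of a monomial $v_0^{r_0}\cdots v_m^{r_m}P^IQ^E$ is the weight of $\xi^I\tau^E$. Its \emph{Adams degree}, \emph{Koszul degree} and \emph{length} are
\[
s=\sum_ir_i,\qquad c=|E|,\qquad \ell=|I|+\sum_ip^ir_i.
\]
\end{definition}

The differential raises $s$ and $c$ by one, and it preserves $w$ and $\ell$.

\begin{convention}
Cochains and cohomology classes are taken to be homogeneous in $(s,c,w,\ell)$.
\end{convention}

For every form we have $H^\ast(\BPn)=\cA//E(n)$, where $E(n)$ is the exterior algebra on the Milnor primitives $Q_0,\dots,Q_n$ \cite[Proposition 1.7]{Wilson}. By change of rings, the $E_2$-page of \eqref{eq:ASS} is $\Ext_{E(m)}(\F_p,\cA//E(n))$. At every prime, the Koszul resolution of $\F_p$ identifies this with $H(C_{m,n})$; see \cite[Lemma 2.4 and Construction 3.6]{Lee}. Here $\xi_j$ and $\tau_j$ correspond to the conjugate Milnor generators of degrees $2p^j-2$ and $2p^j-1$, and $v_i$ has stem $2p^i-2$. Therefore
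\begin{equation}\label{eq:stem}
t-s=2\ell-2s-2w+c.
\end{equation}
Each group $E_2^{s,t}$ is finite, so \eqref{eq:ASS} converges strongly \cite[Remark 3.3]{Lee}.

\begin{lemma}[{cf.\ \cite[Lemma 3.3]{AL}}]\label{lem:exact}
Let $0\leq i\leq m$. On the $\F_p$-span of the $P^IQ^E$, the kernel and the image of $Q_i$ agree in each Koszul degree $c\geq1$. In particular, a nonzero class in $H(C_{0,n})$ with $c\geq1$ has $s=0$.
\end{lemma}
\begin{proof}
The elements $\xi_{j-i}^{p^i}$ for $j>n$ form a regular sequence in $\F_p[\xi_1,\xi_2,\dots]$. Hence their Koszul complex, and also its dual, is exact in positive degrees. For the last statement, use $v_0^sQ_0y=d(v_0^{s-1}y)$.
\end{proof}

\begin{lemma}\label{lem:shift}
The complex $C_{m,n}$ is a direct sum of copies of $C_m$, indexed by the monomials $\xi^J$ in $\xi_1,\dots,\xi_{n-m}$. An element of $C_m$ of degree $(s,c,w,\ell)$, placed in the summand of $\xi^J$, has degree
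\[
(s,\ c,\ p^{n-m}w+w(\xi^J),\ \ell+|J|).
\]
\end{lemma}
\begin{proof}
The variables $\xi_1,\dots,\xi_{n-m}$ do not occur in any $f_j$. Lower the indices of the other $\xi_j$, and of all the $\tau_j$, by $n-m$.
\end{proof}

\subsection{Maps out of \texorpdfstring{$\BP$}{BP}}\label{ssec:BP}
The following facts are not needed for Theorems \ref{thm:main} and \ref{thm:line}. We use the Araki generators. With $v_0=p$ and $t_0=1$, the right unit of $\BP_\ast\BP=\BP_\ast[t_1,t_2,\dots]$ satisfies
\[
\sideset{}{^F}\sum_{i,j} t_i\,\eta_R(v_j)^{p^i}=\sideset{}{^F}\sum_{i,j} v_it_j^{p^i},
\]
see \cite[Section 4.3]{Ravenel}. Reducing this identity gives
\begin{equation}\label{eq:eta}
\eta_R(v_j)\equiv\sum_{i=0}^jv_it_{j-i}^{p^i}\pmod{(p,v_1,v_2,\dots)^2}.
\end{equation}
For a $\BP$-module $M$, we have $\pi_\ast F(\BP,M)=\Hom_{\BP_\ast}(\BP_\ast\BP,\pi_\ast M)$. Precomposition with the self-map $v_j$ of $\BP$ is dual to multiplication by $\eta_R(v_j)$.

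The Adams filtration of $\pi_\ast\BPm_p^\wedge=\Z_p[v_1,\dots,v_m]$ is given by the powers of $\fm=(p,v_1,\dots,v_m)$, and its associated graded is $R_m$. The Milnor primitives act trivially on $H^\ast(\BP)$, so the Adams $E_2$-page for maps from $\BP$ to $\BPm_p^\wedge$ is the module of all cochains of $C_{m,n}$ with $c=0$. It lies in even stems, and this spectral sequence degenerates. Restriction along $\BP\to\BPn$ maps \eqref{eq:ASS} to it, and on classes with $c=0$ this map is the inclusion of cocycles into cochains.

Finally, $t_j$ maps to $\xi_j$ in mod $p$ homology. By the pairing of Adams spectral sequences, a functional $\Theta$ on $\BP_\ast\BP$ that is detected by a cochain $\varphi$ of Adams degree $s$ satisfies
\begin{equation}\label{eq:leading}
\Theta(t^I)\in\fm^s,\qquad \Theta(t^I)\equiv\varphi(\xi^I)\pmod{\fm^{s+1}}.
\end{equation}

\section{The Adams spectral sequence for maps between truncations}
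In this section we prove Theorems \ref{thm:line} and \ref{thm:diff}.

\subsection{A bound on the length}
Our main estimate is the following.

\begin{proposition}\label{prop:length}
Let $m\geq1$. Every nonzero class in $H(C_m)$ with $c\geq1$ satisfies
\[
(p-1)\,\ell\leq w-p^{m+1}-p^2(c-1).
\]
\end{proposition}

We prove it after three lemmas. The first is the case $m=1$. In this case the cohomology was computed in \cite{AP}, but the zig-zag argument of \cite{AL} and \cite{Lee} gives what we need directly.

\begin{lemma}\label{lem:one}
Every nonzero class in $H(C_1)$ with $c\geq1$ satisfies $(p-1)\ell\leq w-p^2c$.
\end{lemma}
\begin{proof}
Take a representative $\sum_{r=0}^kv_0^{s-r}v_1^rz_r$, where the $z_r$ involve neither $v_0$ nor $v_1$. The coefficient of $v_1^{k+1}$ in its differential shows that $Q_1z_k=0$, so $z_k=Q_1z'$ by Lemma \ref{lem:exact}. If $k\geq1$, then subtracting $d(v_0^{s-k}v_1^{k-1}z')$ lowers $k$. Hence the class has a representative $v_0^sx$. Exchanging the roles of $v_0$ and $v_1$, it also has a representative $v_1^sy$.

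The second representative shows that $\ell\geq ps$. A monomial $P^IQ^E$ of $x$ has $|I|=\ell-s$. In $K_1$, each $\xi_j$ has weight at least $p$ and each $\tau_j$ has weight at least $p^2$. Thus
\[
w\geq p(\ell-s)+p^2c\geq(p-1)\ell+p^2c.\qedhere
\]
\end{proof}

\begin{construction}
Let $m\geq2$, and put
\[
S=\F_p[a,b,u_0,\dots,u_{m-1}],\qquad q=p+p^2+\cdots+p^{m-1}.
\]
We make $S$ an $R_m$-algebra by comparing coefficients in the identity
\[
\sum_{i=0}^mv_ix^{p^i}=\sum_{i=0}^{m-1}u_i\,(ax+bx^p)^{p^i}.
\]
That is, $v_i\mapsto u_ia^{p^i}+u_{i-1}b^{p^{i-1}}$, where terms containing $u_{-1}$ or $u_m$ are omitted. Such factorizations of additive polynomials go back to Ore \cite{Ore}. Define a grading $h$ on $S$ by $h(a)=h(b)=1$ and $h(u_i)=-p^i$. The image of $R_m$ lies in $h=0$.
\end{construction}

\begin{lemma}\label{lem:split}
The part of $S$ with $h=q$ is a free $R_m$-module with basis $a^q,a^{q-1}b,\dots,b^q$. In particular, the map $R_m\to S$ sending $r$ to $rb^q$ is a split injection of $R_m$-modules.
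\end{lemma}
\begin{proof}
On $\mathbb P^1=\operatorname{Proj}\F_p[a,b]$, let $\mathcal E=\bigoplus_{i=0}^{m-1}\cO(p^i)\,u_i$. The part of $S$ with $h=q$ and of degree $s$ in the $u_i$ is $H^0(\mathbb P^1,(\Sym^s\mathcal E)(q))$.

The images of $v_0,\dots,v_m$ define a map $\cO^{m+1}\to\mathcal E$. It is surjective, because $v_0,\dots,v_{m-1}$ give a triangular basis where $a\neq0$, and $v_1,\dots,v_m$ give one where $b\neq0$. Its kernel is a line bundle of degree $-\deg\mathcal E=-q-1$. Let $R_m^s$ be the space of forms of degree $s$ in $R_m$. Taking symmetric powers and twisting by $\cO(q)$, we obtain exact sequences
\[
0\to R_m^{s-1}\otimes\cO(-1)\to R_m^s\otimes\cO(q)\to(\Sym^s\mathcal E)(q)\to0.
\]
Since $\cO(-1)$ has no cohomology, the surjection in this sequence is bijective on global sections. Now take the sum over $s$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $m\geq2$, and suppose that $H(C_m)$ is nonzero in degree $(s,c,w,\ell)$. Then there are nonzero classes in $H(C_1)$ and $H(C_{m-1})$ whose degrees $(s_1,c_1,w_1,\ell_1)$ and $(s_2,c_2,w_2,\ell_2)$ satisfy
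\[
c=c_1+c_2,\qquad w=w_1+pw_2,\qquad \ell_1=\ell+pq,\qquad s_1-c_1-\ell_2=q.
\]
\end{lemma}
\begin{proof}
For $j\geq2$, put $g_j=a\xi_j+b\xi_{j-1}^p$. In $S\otimes_{R_m}K_m$, we have $f_j=\sum_{i=0}^{m-1}u_ig_{j-i}^{p^i}$ for all $j>m$. We introduce variables $y_j$ standing for the $g_j$, and form the Koszul complex
\begin{gather*}
L=S[\xi_1,\xi_2,\dots,y_2,y_3,\dots]\otimes\Lambda(\sigma_2,\sigma_3,\dots,\tau_{m+1},\tau_{m+2},\dots),\\
\partial\sigma_j=g_j-y_j,\qquad\partial\tau_j=\sum_{i=0}^{m-1}u_iy_{j-i}^{p^i}.
\end{gather*}
Its differential preserves the following three gradings.
\[
\begin{array}{c|ccccccc}
&a&b&u_i&\xi_j&y_j&\sigma_j&\tau_j\\\hline
w&0&0&0&p^j&p^j&p^j&p^j\\
\ell&1&p&0&-1&0&0&0\\
h&1&1&-p^i&0&1&1&0
\end{array}
\]
So does the chain map $L\to S\otimes_{R_m}K_m$ given by $y_j\mapsto g_j$ and $\sigma_j\mapsto0$. This map is a quasi-isomorphism. To see this, filter by the number of $\tau$'s, and note that the $g_j-y_j$ form a regular sequence with quotient $S[\xi_1,\xi_2,\dots]$.

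In each weight, both sides are bounded complexes of finitely generated free $S$-modules. Dualizing over $S$ one weight at a time therefore gives a quasi-isomorphism
\[
S\otimes_{R_m}C_m\to L^\vee.
\]
We define $\ell$ and $h$ of a functional to be the amounts by which it raises these gradings. On the image of $C_m$, this recovers the length and gives $h=0$. By Lemma \ref{lem:split}, multiplication by $b^q$ embeds $H(C_m)$ in $H(S\otimes_{R_m}C_m)$. Hence $H(L^\vee)$ is nonzero in Koszul degree $c$, weight $w$, length $\ell+pq$ and $h=q$.

Now filter $L$ by the total weight of the $\xi$'s and $\sigma$'s. This filtration is finite in each weight. The term $-y_j$ of $\partial\sigma_j$ lowers it, and all other terms of $\partial$ preserve it. The associated graded is thus $K_1\otimes_{\F_p}K_{m-1}$. The first factor has generators $a,b,\xi_j,\sigma_j$. The second has generators $u_i,y_{j+1},\tau_{j+1}$ in the roles of $v_i,\xi_j,\tau_j$, so its weights are multiplied by $p$.

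It follows that $H(C_1)\otimes_{\F_p}H(C_{m-1})$ is nonzero in the same four degrees as $H(L^\vee)$. By the table, a tensor product of two classes has Koszul degree $c_1+c_2$, weight $w_1+pw_2$, length $\ell_1$ and $h=s_1-c_1-\ell_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
We induct on $m$, starting from Lemma \ref{lem:one}. For $m\geq2$, take the two classes given by Lemma \ref{lem:product}.

Suppose that $c_1\geq1$. We have $(p-1)pq=p^{m+1}-p^2$ and $w_2\geq pc_2$. So Lemma \ref{lem:one} gives
\[
(p-1)\ell=(p-1)\ell_1-p^{m+1}+p^2\leq w_1-p^2c_1-p^{m+1}+p^2\leq w-p^{m+1}-p^2(c-1).
\]

Suppose that $c_1=0$, so that $c_2=c$ and $s_1=\ell_2+q$. Every monomial of $C_1$ satisfies $\ell_1\leq ps_1+w_1/p$. Hence $\ell=\ell_1-pq\leq p\ell_2+w_1/p$, and the inductive hypothesis gives
\[
(p-1)\ell\leq p\bigl(w_2-p^m-p^2(c-1)\bigr)+w_1\leq w-p^{m+1}-p^2(c-1).\qedhere
\]
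\end{proof}

\subsection{Vanishing lines}
Applying the length bound at all heights up to $m$ gives a bound on the Adams degree. The proof removes one variable at a time, as in \cite[Construction 3.9]{Lee}, but in the opposite order.

\begin{proposition}\label{prop:filtration}
Let $m\geq1$. Consider a nonzero class in $H(C_m)$ with $c\geq1$, and write its weight as $w=p^{m+1}(1+\omega)$. Then
\[
s\leq\frac{m(p-1)+1}{p-1}\,\omega.
\]
\end{proposition}
\begin{proof}
Call the class $z_m$. We construct nonzero classes $z_j\in H(C_j)$ of degrees $(s_j,c,w_j,\ell_j)$ by descending induction. Given $z_j$ with $j\geq1$, write $z_j=v_j^{r_j}z'$ with $r_j$ maximal. Since $z'$ is not divisible by $v_j$, the long exact sequence for multiplication by $v_j$ shows that it has nonzero image in the cohomology of $C_j/v_j=C_{j-1,j}$. Let $z_{j-1}$ be a nonzero component of this image in the decomposition of Lemma \ref{lem:shift}. Then
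\[
s_{j-1}=s_j-r_j,\qquad \ell_{j-1}\leq\ell_j-p^jr_j,\qquad w_{j-1}\leq w_j/p.
\]
In particular $w_j\leq p^{j+1}(1+\omega)$, so Proposition \ref{prop:length} gives $(p-1)\ell_j\leq p^{j+1}\omega$ for $1\leq j\leq m$. We have $\ell_0\geq0$, and $s_0=0$ by Lemma \ref{lem:exact}. Therefore
\[
s=\sum_{j=1}^mr_j\leq\sum_{j=1}^m\frac{\ell_j-\ell_{j-1}}{p^j}\leq\frac{\ell_m}{p^m}+\sum_{j=1}^{m-1}\frac{(p-1)\ell_j}{p^{j+1}}\leq\Bigl(\frac p{p-1}+m-1\Bigr)\omega.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $n\geq m\geq0$. Every nonzero class in $H(C_{m,n})$ with $c\geq1$ satisfies
\[
\epsilon(m,n)\,s+(t-s)\leq2-2p^{n+1}-c.
\]
\end{theorem}
\begin{proof}
If $m=0$, then $s=0$ by Lemma \ref{lem:exact}, and $t-s\leq-c(2p^{n+1}-1)\leq2-2p^{n+1}-c$.

Let $m\geq1$. By Lemma \ref{lem:shift}, we may assume that the class comes from a class in $H(C_m)$ of degree $(s,c,w,\ell)$, placed in the summand of some $\xi^J$. Write $w=p^{m+1}(1+\omega)$. Since $|J|\leq w(\xi^J)$, formula \eqref{eq:stem} gives
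\[
t-s\leq2\ell-2s-2p^{n+1}(1+\omega)+c.
\]
Proposition \ref{prop:length} implies that $\ell\leq p^{m+1}\omega/(p-1)-(c-1)$. Substituting, we find
\[
t-s\leq2-2p^{n+1}-c-2s-\frac{2\omega}{p-1}\,(p^{n+2}-p^{n+1}-p^{m+1}).
\]
The last factor is nonnegative, so Proposition \ref{prop:filtration} finishes the proof.
\end{proof}

It remains to find a class on the line. Let $Q_{n+2}\in C_{m,n}$ be the basis element dual to $\tau_{n+2}$. It is a cocycle, because the image of $\partial$ lies in the ideal generated by the $\xi_j$.

\begin{proposition}\label{prop:sharp}
Let $n\geq m\geq1$, and let $\mu\in R_m$ be a monomial of length $p^{m+1}$ and Adams degree $s\leq m(p-1)+1$. Then $\mu Q_{n+2}$ is nonzero in $H(C_{m,n})$.
\end{proposition}
\begin{proof}
Suppose that $\mu Q_{n+2}=d\varphi$, where $\varphi$ has Adams degree $s-1$ and length $p^{m+1}$. For $0\leq i\leq m+1$, the element $\alpha_i=\varphi(\xi_{n+2-i}^{p^i})$ of $R_m$ has Adams degree $s-1$ and length $p^{m+1}-p^i$.

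Each $v_i$ has length at most $p^m$, so $s\geq p$. Thus $\alpha_{m+1}$ has length zero and positive Adams degree, and it vanishes. Also $\alpha_0=0$, because $p^{m+1}-1$ is not a sum of fewer than $(m+1)(p-1)$ powers of $p$. Evaluating $d\varphi$ on $\tau_{n+2}$ and on $f_{n+1}^{p-1}\tau_{n+1}$ now gives
\[
\mu=\varphi(f_{n+2})=\sum_{i=1}^mv_i\alpha_i,\qquad 0=\varphi(f_{n+1}^p)=\sum_{i=1}^mv_{i-1}^p\alpha_i.
\]
Setting every $v_i$ equal to $1$, we obtain $1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
A class in an odd stem has odd $c$ by \eqref{eq:stem}, so the vanishing follows from Theorem \ref{thm:vanish}. For $m\geq1$, Proposition \ref{prop:sharp} shows that
\[
v_1^p\,(v_2\cdots v_m)^{p-1}\,Q_{n+2}
\]
is a nonzero class. It has $s=m(p-1)+1>0$ and $t-s=2p^{m+1}-2s-2p^{n+2}+1$. Its stem is odd, and $\epsilon(m,n)s+(t-s)=1-2p^{n+1}$.
\end{proof}

\subsection{A nonzero differential}
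The part of $C_{m,n}$ that involves only $\tau_{n+1}$ is related to divided powers of the cotangent bundle of $\mathbb P^m$. These bundles have more cohomology in characteristic $p$ than in characteristic zero; see Gao and Raicu \cite{GR}. This phenomenon suggests the cocycle used below, although the proof does not depend on their results.

\begin{proof}[Proof of Theorem \ref{thm:diff}]
By Theorem \ref{thm:main}, whose proof does not use the present theorem, we may work with the forms given by the Araki generators.

We first construct a cocycle. For a form $g\in\Z[T_0,\dots,T_m]$ of degree $p$, let $\kappa(g)\in\F_p$ be the reduction of the coefficient of $x$ in
\[
g(0,\,1,\,-1-x,\,x,\,0,\dots,0).
\]
Then $\kappa$ kills the multiples of $T=T_0+\cdots+T_m$. On the Witt polynomial $W=(\sum_iT_i^p-T^p)/p$, it takes the value $(-1)^p$. Put $\mu=v_1^{p-1}v_2^{p-1}v_3$. Since $\kappa(T_1^p)=\kappa(T_2^p)=0$, we have $\kappa(T_0^{a_0}\cdots T_m^{a_m})=0$ unless $v_0^{a_0}\cdots v_m^{a_m}$ divides $\mu$.

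For $0\leq i\leq m$, let $y_i=\xi_{n+1-i}^{p^i}$. These are powers of distinct variables, and $f_{n+1}=\sum v_iy_i$. Define a cochain $\varphi$ with $c=0$ by
\[
\varphi(y^A)=\kappa(T_0^{a_0}\cdots T_m^{a_m})\,\mu/v^A\qquad\text{for }A=(a_0,\dots,a_m)\text{ with }|A|=p,
\]
and by $\varphi=0$ on all other monomials in the $\xi_j$. It has Adams degree $p-1$ and weight $p^{n+2}$, and
\begin{equation}\label{eq:kappa}
\varphi\bigl(g(v_0y_0,\dots,v_my_m)\bigr)=\kappa(g)\,\mu.
\end{equation}
We check that $\varphi(f_j\xi^I)=0$ for all $j>n$ and all $I$. For $j=n+1$, only the monomials $\xi^I=y^A$ with $|A|=p-1$ matter, and for these $v^A\varphi(f_{n+1}y^A)=0$ by \eqref{eq:kappa}. For $j>n+1$, the weight leaves only $\varphi(f_{n+2})$. This vanishes because $\varphi(\xi_{n+2})=0$ and $\varphi(y_i^p)=0$ for all $i$.

Suppose that $\varphi$ is a permanent cycle. Restrict a map that it detects along $\BP\to\BPn$. By Section \ref{ssec:BP}, we obtain a $\Z_p[v_1,\dots,v_m]$-linear functional
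\[
\Theta:\Z_p[v_1,\dots,v_m][t_1,t_2,\dots]\to\Z_p[v_1,\dots,v_m]
\]
that kills all multiples of $\eta_R(v_{n+1})$ and satisfies \eqref{eq:leading} with $s=p-1$. Let $\tilde y_i=t_{n+1-i}^{p^i}$. By \eqref{eq:eta}, in the source of $\Theta$ we can write
\[
\eta_R(v_{n+1})=\sum_{i=0}^m\tilde v_i\tilde y_i+G,\qquad\tilde v_i\equiv v_i\pmod{\fm^2},
\]
where $G$ has coefficients in $\fm^2$ and the coefficient of each monomial $\tilde y_i$ in $G$ is zero.

Substitute $T_i=\tilde v_i\tilde y_i$. Then $\Theta(T^p)=-\Theta(GT^{p-1})$. The polynomial $GT^{p-1}$ has coefficients in $\fm^{p+1}$, and none of its monomials has the form $\tilde y^A$ with $|A|=p$. So $\Theta$ sends each of its monomials into $\fm^p$, and $\Theta(T^p)\in\fm^{2p+1}$. It follows that
\[
p\,\Theta(W)\equiv\sum_{i=0}^m\tilde v_i^p\,\Theta(\tilde y_i^p)\pmod{\fm^{2p+1}}.
\]
Both sides lie in $\fm^{2p}$, since $\Theta(\tilde y_i^p)\in\fm^p$. Compare their classes in $\fm^{2p}/\fm^{2p+1}\subset R_m$. By \eqref{eq:kappa}, the left side gives $\pm v_0v_1^{p-1}v_2^{p-1}v_3$. The right side gives an element of $(v_0^p,\dots,v_m^p)$. This is a contradiction, so $\varphi$ supports a differential.
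\end{proof}

\section{Uniqueness of \textp-local \textbpn}
\subsection{Lifting isomorphisms in cohomology}
We now combine Theorem \ref{thm:line} with Lee's extension of the Adams--Priddy argument. Following \cite[Definition 4.1]{Lee}, a pair $(X,Y)$ of $p$-local spectra of finite type is called \emph{AP} if
\[
[X_p^\wedge,\Sigma^jY_p^\wedge]\otimes\Q\to[X_p^\wedge,\tau_{\leq k}\Sigma^jY_p^\wedge]\otimes\Q
\]
is onto for all integers $j$ and $k$. This condition depends only on the completions. It is preserved by suspensions and finite sums in either variable.

\begin{theorem}[{\cite[Theorem 5.4 and Propositions 4.4 and 4.10]{Lee}}]\label{thm:Lee}
Let $p$ be any prime.
\begin{enumerate}
\item Let $n\geq m$. If the vanishing in Theorem \ref{thm:line} holds with some positive constant in place of $\epsilon(m,n)$, then $(\BPn,\BPm)$ is AP.
\item If $(X,Y)$ is AP, then for every equivalence $f:X_p^\wedge\to Y_p^\wedge$ there is an equivalence $g:X\to Y$ with $g/p\simeq f/p$.
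\item If $(X,Y)$ is AP, then $[X,\Sigma^kY]\to[X,\Sigma^kY_p^\wedge]$ is injective for all $k$.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:maps} follows at once from Theorems \ref{thm:line} and \ref{thm:Lee}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sums}]
Let $X$ and $Y$ be as in Theorem \ref{thm:sums}. The given isomorphism is an element of $E_2^{0,0}$ in the Adams spectral sequence for maps from $X$ to $Y_p^\wedge$. This $E_2$-page is a finite sum of copies of $H(C_{n,n})$, with stems shifted by even integers of absolute value at most $2i_k$. It is finite in each bidegree, so the spectral sequence converges strongly.

A differential on our element would land in stem $-1$ with $s\geq2$. If that group were nonzero, then Theorem \ref{thm:line} would give
\[
2\epsilon(n,n)-1-2i_k\leq1-2p^{n+1},
\]
contrary to the assumption on $i_k$. So the isomorphism is induced by an equivalence $f:X_p^\wedge\to Y_p^\wedge$.

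By Theorem \ref{thm:Lee}(a), the pair $(Y,Y)$ is AP, and hence so is $(X,Y)$. Part (b) gives an equivalence $X\to Y$ that agrees with $f$ modulo $p$, and therefore induces the same map in cohomology. Theorem \ref{thm:main} is the case $Y=\BPn$. The optimality at $p=2$ is Proposition \ref{prop:fake} below.
\end{proof}

\subsection{Optimality at the prime \texorpdfstring{$2$}{2}}
We need one elementary observation, which is used again in Section \ref{sec:real}.

\begin{lemma}\label{lem:atomic}
A self-map of $\BPn$ that is an isomorphism on $\pi_0$ is an equivalence.
\end{lemma}
\begin{proof}
The $\cA$-module $H^\ast(\BPn)$ is generated in degree zero, so the map is surjective in cohomology. It is then bijective by counting dimensions, and $\BPn$ is of finite type.
\end{proof}

\begin{proposition}\label{prop:fake}
Let $p=2$, $n\geq1$ and $D=2^{n+2}+2$. There is a $2$-local spectrum of finite type that has the same cohomology as $\BPn\oplus\Sigma^D\BPn$, as an $\cA$-module, but is not equivalent to it.
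\end{proposition}
\begin{proof}
Consider \eqref{eq:ASS} with $m=n$. By Proposition \ref{prop:sharp}, the class $z=v_n^2Q_{n+2}$ is nonzero. It has $s=2$ and stem $-D-1$.

We claim that $z$ is a permanent cycle. Its possible targets have stem $-D-2$ and $s\geq4$, so they have $c=0$ by Theorem \ref{thm:vanish}. Such classes inject into the degenerate spectral sequence for maps out of $\BP$ (Section \ref{ssec:BP}), and so they cannot be hit.

Next, $z$ is not a boundary. A source would have $s=0$ and stem $-D$. Monomials with $s=0$ and $c\geq2$ have stem at most $2-2^{n+2}-2^{n+3}<-D$, so the source would have $c=0$. The cocycles with $s=c=0$ are the functionals on
\[
\F_2[\xi_1,\xi_2,\dots]/(\xi_1^{2^n},\xi_2^{2^{n-1}},\dots,\xi_n^2,\xi_{n+1},\xi_{n+2},\dots).
\]
They form $\cA(n)//E(n)$, where $\cA(n)\subset\cA$ is generated by $\mathrm{Sq}^1,\dots,\mathrm{Sq}^{2^n}$. As endomorphisms of $\cA//E(n)$, they are therefore sums of composites of right multiplications by $\mathrm{Sq}^{2^i}$ with $1\leq i\leq n$. These generators lie in the stems $-2^i$, so they are permanent cycles by Theorem \ref{thm:line}. Thus they are induced by self-maps of $\BPn_2^\wedge$, and so is every class with $s=c=0$. None of these classes can hit $z$.

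Hence $z$ detects an essential map $\BPn\to\Sigma^{D+1}\BPn_2^\wedge$ of Adams filtration $2$. This map is zero on homotopy groups by parity. The cofiber of $\BPn\to\BPn_2^\wedge$ is rational, so the map lifts to $\theta:\BPn\to\Sigma^{D+1}\BPn$.

Let $X$ be the fiber of $\theta$. Its cohomology is an extension of $\Sigma^DH^\ast(\BPn)$ by $H^\ast(\BPn)$, and the extension splits because $\theta$ has filtration greater than $1$. If $X$ were equivalent to $\BPn\oplus\Sigma^D\BPn$, there would be a composite $\BPn\to X\to\BPn$ inducing an isomorphism on $\pi_0$. By Lemma \ref{lem:atomic}, the map $X\to\BPn$ would have a section, and $\theta$ would be null.
\end{proof}

\section{Uniqueness of Real \textbpn}\label{sec:real}
In this section $p=2$, and our goal is Theorem \ref{thm:real}.

\subsection{Strongly even spectra}
Let $\rho$ be the regular representation of $C_2$. A genuine $C_2$-spectrum $Z$ is \emph{strongly even} \cite[Definition 3.1]{HM} if, for all integers $k$, the Mackey functor $\underline\pi_{k\rho-1}Z$ vanishes and the restriction $\pi^{C_2}_{k\rho}Z\to\pi_{2k}Z^e$ is an isomorphism. We use the following known facts.
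\begin{enumerate}
\item $Z$ is strongly even if and only if $\pi^{C_2}_{k\rho-i}Z=0$ for all $k$ and $i=1,2,3$ \cite[Lemma 1.2]{Greenlees}.
\item A map of strongly even spectra is an equivalence if its underlying map is one \cite[Lemma 3.4]{HM}.
\item If $Z$ is strongly even, then its odd slices vanish and $P^{2k}_{2k}Z\simeq\Sigma^{k\rho}H\underline{\pi_{2k}Z^e}$, where the Mackey functor is constant \cite[Section 2.4]{HM}. Every $C_2$-spectrum is the limit of its slice tower \cite[Theorem 4.42]{HHR}.
\item The spectrum $\BPn_\R=\BP_\R/(\bar v_{n+1},\bar v_{n+2},\dots)$ is strongly even, for any choice of generators \cite[Section 4]{GM}.
\end{enumerate}

The next lemma is a simple instance of results on strongly even mapping spectra; compare \cite[Section 5.3]{QZ}.

\begin{lemma}\label{lem:even}
If $Y$ is strongly even and $Y^e$ is $2$-local, then $F(\BP_\R,Y)$ is strongly even.
\end{lemma}
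\begin{proof}
By (b), odd integers act invertibly on $Y$. Since $\BP_\R$ is a retract of $(\MU_\R)_{(2)}$, it suffices to treat $F(\MU_\R,Y)$. The Schubert cells give a filtration of $\MU_\R$ whose quotients are sums of spheres $S^{j\rho}$. So $F(\MU_\R,Y)$ is the limit of a tower whose layers are strongly even. Every stage satisfies the criterion (a), and the maps in the tower are surjective on $\pi^{C_2}_{k\rho}$. By the Milnor sequence, the limit satisfies (a) as well.
\end{proof}

\subsection{Vanishing of the obstructions}
Let $B=\BPn$ be the form given by the Araki generators. The ring $V=\Z[v_{n+1},v_{n+2},\dots]$ acts on $\pi_\ast F(\BP,B)$ through $\BP$. The \emph{internal degree} of a homomorphism of graded modules is the amount by which it raises degrees.

\begin{lemma}\label{lem:integral}
For $c\geq2$, the group $\Ext^c_V(\Z,\pi_\ast F(\BP,B))$ vanishes in nonnegative internal degrees.
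\end{lemma}
\begin{proof}
For a graded $B_\ast$-module $M$, put
\[
\mathcal D(M)=\Hom_{B_\ast}\bigl(B_\ast[t_1,t_2,\dots]\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots),M\bigr),\qquad\partial\tau_j=\eta_R(v_j),
\]
where $\tau_j$ has the same internal degree as $v_j$. The functor $\mathcal D$ is exact. By Section \ref{ssec:BP} and the Koszul resolution of $\Z$ over $V$, the group in question is $H^c(\mathcal D(B_\ast))$. We work in a fixed internal degree $2k\geq0$.

Let $\widehat B_\ast=\Z_2[v_1,\dots,v_n]$. The filtration of $\mathcal D(\widehat B_\ast)$ by the $\mathcal D(\fm^s)$ is complete and Hausdorff. By \eqref{eq:eta}, the differential raises it by one, and the associated graded complex is the part of $C_{n,n}$ with $(t-s)+c=2k$. Theorem \ref{thm:vanish} shows that this part is exact for $c\geq1$. So the leading term of any cocycle with $c\geq1$ can be removed by a coboundary. Iterating and using completeness, we get $H^c(\mathcal D(\widehat B_\ast))=0$ for $c\geq1$.

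The module $\widehat B_\ast/B_\ast$ is rational. The element $\eta_R(v_j)$ is a nonzero scalar multiple of $t_j$ plus a polynomial in $t_1,\dots,t_{j-1}$. Hence, after tensoring with $\Q$, the Koszul complex above is a free resolution of the free module $(B_\ast\otimes\Q)[t_1,\dots,t_n]$. It follows that $H^c(\mathcal D(\widehat B_\ast/B_\ast))=0$ for $c\geq1$. The long exact sequence now gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Theorem \ref{thm:main}, we may identify $Y^e$ with $B$. By (d), it is enough to compare $Y$ with the form of $\BPn_\R$ given by the Araki generators. Let $A=\mathbb S[\bar v_{n+1},\bar v_{n+2},\dots]$ be the associative ring of \cite[Section 2.4]{HHR}. It is a sum of spheres $S^{j\rho}$, one for each monomial of $V$, and $\BPn_\R=\BP_\R\otimes_A\mathbb S$. The bar construction gives
\[
F(\BPn_\R,Y)\simeq\Tot Z^\bullet,\qquad Z^r=F(\BP_\R\otimes A^{\otimes r},Y).
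\]
Each $Z^r$ is a product of spectra $\Sigma^{-j\rho}F(\BP_\R,Y)$, so it is strongly even by Lemma \ref{lem:even}.

Let $N_k^\bullet=\pi_{2k}(Z^\bullet)^e$. This cosimplicial group is torsion-free, and it is the cobar complex computing $\Ext_V(\Z,\pi_\ast F(\BP,B))$ in internal degree $2k$. Lemma \ref{lem:integral} and the universal coefficient theorem give
\begin{equation}\label{eq:acyclic}
H^c(G\otimes N_k^\bullet)=0\qquad\text{for }c\geq2,\ k\geq0\text{ and every abelian group }G.
\end{equation}

Let $P_0Z^\bullet$ be the termwise slice-connective cover, and put $X_k=\Tot P^{2k}P_0Z^\bullet$ for $k\geq0$. By (c), we have $\lim_kX_k=\Tot P_0Z^\bullet$ and $\pi_0^{C_2}X_0=H^0(N_0^\bullet)$. For $k\geq1$, the fiber of $X_k\to X_{k-1}$ is
\[
\Phi_k=\Tot\Sigma^{k\rho}H\underline{N_k^\bullet}.
\]
The groups $G_j=\pi_j^{C_2}\Sigma^{k\rho}H\underline\Z$ vanish unless $k\leq j\leq2k$, by the cell structure of $S^{k\rho}$. Since $N_k^\bullet$ is torsion-free, the Bousfield--Kan spectral sequence for $\Phi_k$ has the form
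\[
H^c(G_j\otimes N_k^\bullet)\Rightarrow\pi^{C_2}_{j-c}\Phi_k.
\]
It converges because only finitely many $j$ occur. The terms with $j-c=-1$ have $c\geq k+1\geq2$, so they vanish by \eqref{eq:acyclic}. Thus $\pi_0^{C_2}X_k\to\pi_0^{C_2}X_{k-1}$ is onto for all $k\geq1$, and every element of $H^0(N_0^\bullet)$ lifts to $\pi_0^{C_2}\Tot P_0Z^\bullet$.

The quotient map $\BP\to B$ is annihilated by $v_j$ for $j>n$, so it lies in $H^0(N_0^\bullet)$. A lift of it gives a $C_2$-map $f:\BPn_\R\to Y$ whose underlying map restricts to the quotient map on $\BP$. In particular, $f^e$ is an isomorphism on $\pi_0$, so it is an equivalence by Lemma \ref{lem:atomic}. By (b) and (d), the map $f$ is an equivalence.
\end{proof}

\end{document}
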